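\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\pf{\noindent{\bf Proof:}~ }
\def\eop{\hfill\rule{2.0mm}{2.0mm}}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bS{{\mathbb S}}
\newcommand{\gap}{\vspace{0.1in}}
\newcommand{\Iso}{{\rm Iso}}
\newcommand{\Mob}{\mbox{\rm M\"ob}(3)}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{\sc On the Isoperimetric Ratios of Clifford Tori: Uniqueness by Elementary Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract:}
The tori of least Willmore energy in $\bR^3$ are the M\"obius images of the Clifford torus. Yu and Chen proved that the isoperimetric ratio determines the shape of such a torus, provided that a certain recursively defined sequence is positive. The condition was later removed by Melczer and Mezzarobba and by Bostan and Yurkevich, in both cases with the help of computer algebra. In this article we prove the unconditional theorem from the beginning and by hand. Two changes of variable show that the isoperimetric ratio is a constant multiple of
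$$
\int_0^{2\pi} (1+k\cos s)^{3/2}\,ds \Big/ \Big(\int_0^{2\pi} (1+k\cos s)^{1/2}\,ds\Big)^{3/2},
$$
where $k\in[0,1)$ labels the shape. The numerator increases with $k$ and the denominator decreases.

\section{Uniqueness problem in the Canham model} \label{sec:intro}

Do the area and the volume of a ring-shaped vesicle determine what it looks like? In Canham's model \cite{Canham}, a membrane is a smooth closed surface $S$, embedded in $\bR^3$, that minimizes the \textbf{Willmore energy} $W(S)=\int_S H^2\,dA$ among surfaces with the same genus, area $A(S)$ and enclosed volume $V(S)$. Scaling does not change $W$, so the two constraints amount to prescribing the value $v_0$ of the \textbf{isoperimetric ratio}
$$
v(S) := 6\sqrt{\pi}\,\frac{V(S)}{A(S)^{3/2}} .
$$
This is the \textbf{Canham problem}. Uniqueness is understood up to \emph{homothety}, by which we mean any map $y\mapsto cOy+b$ with $c>0$, $O\in{\rm O}(3)$ and $b\in\bR^3$.

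Let $\Mob$ be the group of M\"obius transformations of $\bR^3\cup\{\infty\}$, and let $i_{\bf a}\in\Mob$ be the inversion in the unit sphere centered at ${\bf a}$. Put
$$
T_{\sqrt2} := \big\{ (r\cos w,\, r\sin w,\, h) : (r-\sqrt2)^2+h^2=1,\ w\in[0,2\pi] \big\}.
$$
By a \emph{Clifford torus in $\bR^3$} we mean a surface $\phi(T_{\sqrt2})$, where $\phi\in\Mob$ and $\phi^{-1}(\infty)\notin T_{\sqrt2}$. These surfaces enter the Canham problem through the theorem of Marques and Neves \cite[Theorem A]{MN}, whose Euclidean form is:
\begin{quote}
\emph{A smooth closed embedded surface in $\bR^3$ of genus at least $1$ has $W\geq 2\pi^2$, with equality if and only if it is a Clifford torus.}
\end{quote}
So whenever some Clifford torus has isoperimetric ratio $v_0$, the solutions of the genus 1 Canham problem are exactly the Clifford tori with that ratio. It remains to count them.

\subsection{Earlier work}
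Yu and Chen \cite{YC} showed, using Maxwell's description of cyclides and the geometry of circle pairs, that every Clifford torus is homothetic to $i_{(a,0,0)}(T_{\sqrt2})$ for some $a\in[0,\sqrt2-1)$. They then studied the function
$$
\Iso(a) := v\big(i_{(a,0,0)}(T_{\sqrt2})\big).
$$
They found its limit at $\sqrt2-1$ by an asymptotic analysis, and reduced its monotonicity to the positivity of a sequence satisfying a recurrence of order seven. Their main result \cite[Proposition 1.2]{YC} is uniqueness under this positivity hypothesis. Melczer and Mezzarobba \cite{MM} verified the hypothesis by rigorous numerical analytic continuation.

The simplest earlier proof of monotonicity known to us, and the closest to ours, is that of Bostan and Yurkevich \cite{BY}. They start from differential equations for the area and the volume, obtained by computer through creative telescoping, and solve them in terms of ${}_2F_1$ functions. They then write $\Iso^2$ as a product of two factors, each of which they show to be increasing by hypergeometric identities. (An alternative argument for this last step, due to Salvy, is recorded in \cite[Remark 2]{BY}.) To conclude uniqueness one still needs the classification in \cite{YC}. Bostan, Yu and Yurkevich \cite{BYY} extended the monotonicity to all tori of revolution, again by creative telescoping.

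\subsection{This paper}
We work on the 3-sphere, where the symmetries of the Clifford torus are linear. The proof has three steps.
\begin{itemize}
\item[I.] The shape of a Clifford torus depends only on the point of $\bS^3$ that is sent to infinity. Up to symmetry, this point is described by one angle $\theta\in[0,\pi/4)$.
\item[II.] Integration along the Hopf circles turns the area into a single integral, and the volume is a derivative of the area. Both are then expressed through the means of $(1+k\cos s)^\gamma$, where $k=\sin2\theta$.
\item[III.] One integration by parts shows that these means are monotonic in $k$.
\end{itemize}
The two monotonic factors in Step III are those of \cite{BY} in another variable, and the idea of treating them separately is due to Bostan and Yurkevich. Our contribution is the direct passage from the surface to these factors, in a form that makes their monotonicity evident. No recurrence, differential equation, special function identity or machine computation is needed, and no result of \cite{YC,MM,BY,BYY} is used.

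We obtain the following theorem, which contains \cite[Proposition 1.2]{YC} without its hypothesis.

\begin{theorem} \label{thm:main}
Let $v_*:=(3/2)(2\pi^2)^{-1/4}$.
\begin{enumerate}
\item[(i)] $\Iso$ is a strictly increasing bijection from $[0,\sqrt2-1)$ onto $[v_*,1)$.
\item[(ii)] Every Clifford torus in $\bR^3$ is homothetic to $i_{(a,0,0)}(T_{\sqrt2})$ for exactly one $a\in[0,\sqrt2-1)$.
\item[(iii)] For each $v_0\in[v_*,1)$ there is, up to homothety, exactly one Clifford torus with isoperimetric ratio $v_0$. It is the unique solution of the genus 1 Canham problem with this constraint.
\end{enumerate}
\end{theorem}

The Marques--Neves theorem is used only for the last sentence of (iii).

\section{Step I: Clifford tori and their poles} \label{sec:I}

Regard $\bS^3$ as the unit sphere of $\bC^2=\bR^4$, write $x\cdot p$ for the real inner product, and let
$$
C:=\{(z_1,z_2)\in\bS^3: |z_1|=|z_2|\}=\big\{(e^{\ii u},e^{\ii w})/\sqrt2 : u,w\in[0,2\pi]\big\}.
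$$
The stereographic projection with pole $p\in\bS^3$ is
$$
\sigma_p(x):=\frac{x-(x\cdot p)\,p}{1-x\cdot p}\in p^\perp\cong\bR^3, \qquad \sigma_p(p):=\infty .
$$
We use three textbook facts (see \cite[Chapter 3]{Beardon}):
\begin{itemize}
\item $\sigma_p$ is conformal, and multiplies lengths at $x$ by $\lambda:=1/(1-x\cdot p)$;
\item $\sigma_q\circ g\circ\sigma_p^{-1}\in\Mob$ for all $p,q\in\bS^3$ and $g\in{\rm O}(4)$;
\item a M\"obius transformation that fixes $\infty$ is a homothety.
\end{itemize}

For the pole $(1,0)$ we take coordinates in which the projection is
$$
\sigma(z_1,z_2)=\frac{({\rm Re}\,z_2,\ {\rm Im}\,z_2,\ {\rm Im}\,z_1)}{1-{\rm Re}\,z_1}.
$$
It sends $(e^{\ii u},e^{\ii w})/\sqrt2$ to $(r\cos w,r\sin w,h)$, where $(r,h)=(1,\sin u)/(\sqrt2-\cos u)$. As $u$ varies, $(r,h)$ traces the circle $(r-\sqrt2)^2+h^2=1$. Hence $\sigma(C)=T_{\sqrt2}$.

For $\theta\in[0,\pi/4)$ define
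$$
p_\theta:=(\cos\theta,\sin\theta)\in\bS^3\setminus C, \qquad S_\theta:=\sigma_{p_\theta}(C).
$$

\begin{lemma} \label{lem:pole}
Every Clifford torus in $\bR^3$ is homothetic to $S_\theta$ for some $\theta\in[0,\pi/4)$. For $a\in[0,\sqrt2-1)$, the torus $i_{(a,0,0)}(T_{\sqrt2})$ is homothetic to $S_\theta$ with $\theta=2\arctan a$.
\end{lemma}
\pf
Let $\phi(T_{\sqrt2})$ be a Clifford torus, and let $q=(q_1,q_2)\in\bS^3$ be the point that $\phi\circ\sigma$ sends to $\infty$. Since $q\notin C$, we have $\{|q_1|,|q_2|\}=\{\cos\theta,\sin\theta\}$ for some $\theta\in[0,\pi/4)$. Rotating either complex coordinate preserves $C$, and so does exchanging the two. Thus some $g\in{\rm O}(4)$ satisfies $g(C)=C$ and $g(p_\theta)=q$. The M\"obius transformation $\phi\circ\sigma\circ g\circ\sigma_{p_\theta}^{-1}$ fixes $\infty$, so it is a homothety, and it maps $S_\theta$ onto $\phi(T_{\sqrt2})$.

If $\phi=i_{(a,0,0)}$ and $a=\tan(\theta/2)$, then $q=(-\cos\theta,\sin\theta)$, because $\sigma$ sends this point to $(\sin\theta/(1+\cos\theta),0,0)=(a,0,0)$. Finally, $\tan(\pi/8)=\sqrt2-1$.
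\eop

\section{Step II: Area and volume} \label{sec:II}

We write $\av{\,\cdot\,}$ for the mean over $[0,2\pi]$ in each angle of integration, and put
$$
M_\gamma(k):=\av{(1+k\cos s)^\gamma}=\frac1{2\pi}\int_0^{2\pi}(1+k\cos s)^\gamma\,ds .
$$

\subsection{A change of variable}
The next lemma is classical. Its proof is the substitution relating the eccentric and true anomalies of a Kepler orbit.

\begin{lemma} \label{lem:kepler}
For $k\in[0,1)$ and $\gamma\in\bR$,
$$
\av{(1-k\cos t)^{-\gamma-1}}=(1-k^2)^{-\gamma-1/2}\,M_\gamma(k).
$$
\end{lemma}
\pf
By evenness, both means can be taken over $[0,\pi]$. The relation $\cos t=(k+\cos s)/(1+k\cos s)$ defines an increasing bijection $s\mapsto t$ of this interval, under which
$$
1-k\cos t=\frac{1-k^2}{1+k\cos s},\qquad
\sin t=\frac{\sqrt{1-k^2}\,\sin s}{1+k\cos s},\qquad
dt=\frac{\sqrt{1-k^2}\,ds}{1+k\cos s}.
$$
Substituting gives the claim.
\eop

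\subsection{The two integrals}

\begin{proposition} \label{prop:AV}
Let $\theta\in[0,\pi/4)$ and $k=\sin2\theta$. Then
\begin{equation} \label{eq:AV}
A(S_\theta)=\frac{4\sqrt2\,\pi^2}{1-k^2}\,M_{1/2}(k),\qquad
V(S_\theta)=\frac{2\sqrt2\,\pi^2}{(1-k^2)^{3/2}}\,M_{3/2}(k).
\end{equation}
\end{proposition}
\pf
Write $p=p_\theta$, $\alpha=\cos\theta/\sqrt2$ and $\beta=\sin\theta/\sqrt2$. Note that $\alpha+\beta=\cos(\pi/4-\theta)<1$.

\gap\noindent
$1^\circ$ \emph{The volume is a derivative of the area.}
At the point $x=(e^{\ii u},e^{\ii w})/\sqrt2$ of $C$, the vector $\nu=(e^{\ii u},-e^{\ii w})/\sqrt2$ is the unit normal of $C$ in $\bS^3$ that points out of the solid torus $\Omega=\{|z_1|\leq|z_2|\}$. We have
$$
\lambda=\frac1{1-\alpha\cos u-\beta\cos w},\qquad \nu\cdot p=\alpha\cos u-\beta\cos w .
$$
Since $p\notin\Omega$, the set $\sigma_p(\Omega)$ is the compact region bounded by $S_\theta$. By conformality, $S_\theta$ has outward unit normal $n=d\sigma_p(\nu)/\lambda$ and area element $\frac12\lambda^2\,du\,dw$.

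On $\bS^3\setminus\{p\}$ we have $|\sigma_p(x)|^2=(1+x\cdot p)/(1-x\cdot p)=2\lambda-1$. Differentiating in the direction $\nu$ gives $\sigma_p\cdot d\sigma_p(\nu)=\lambda^2\,\nu\cdot p$, that is, $\sigma_p\cdot n=\lambda\,\nu\cdot p$. The divergence theorem, $V=\frac13\int_{S_\theta} y\cdot n\,dA$, now yields
$$
A(S_\theta)=2\pi^2\av{\lambda^2},\qquad
V(S_\theta)=\frac{2\pi^2}{3}\av{\lambda^3\,(\alpha\cos u-\beta\cos w)} .
$$
Let us treat $\alpha$ and $\beta$ as independent variables in the open set $|\alpha|+|\beta|<1$, and define
$$
F(\alpha,\beta):=\av{(1-\alpha\cos u-\beta\cos w)^{-2}},\qquad
L:=\alpha\,\partial_\alpha-\beta\,\partial_\beta .
$$
Since $L(\lambda^2)=2\lambda^3(\alpha\cos u-\beta\cos w)$, we obtain
\begin{equation} \label{eq:F}
A(S_\theta)=2\pi^2F,\qquad V(S_\theta)=\frac{\pi^2}{3}\,LF .
\end{equation}

\noindent
$2^\circ$ \emph{Integration along the Hopf circles.}
Put $w=u+t$ and integrate first in $u$, with $t$ fixed. The function
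$$
\alpha\cos u+\beta\cos(u+t)={\rm Re}\big[e^{\ii u}(\alpha+\beta e^{\ii t})\big]
$$
is a translate of $\rho\cos u$, where $\rho=|\alpha+\beta e^{\ii t}|<1$. By Lemma~\ref{lem:kepler} with $\gamma=1$ and $M_1\equiv1$, the mean of $(1-\rho\cos u)^{-2}$ over $u$ is $(1-\rho^2)^{-3/2}$. Therefore
$$
F=\av{(1-\rho^2)^{-3/2}},\qquad \rho^2=\alpha^2+\beta^2+2\alpha\beta\cos t .
$$
Now $L(\alpha\beta)=0$, so $L(\rho^2)=2(\alpha^2-\beta^2)$ does not depend on $t$, and
$$
LF=3(\alpha^2-\beta^2)\av{(1-\rho^2)^{-5/2}} .
$$

\noindent
$3^\circ$ \emph{Evaluation.}
At $(\alpha,\beta)=(\cos\theta,\sin\theta)/\sqrt2$ we have $1-\rho^2=\frac12(1-k\cos t)$ and $\alpha^2-\beta^2=\frac12\sqrt{1-k^2}$. So \eqref{eq:F} becomes
\begin{align*}
A(S_\theta)&=4\sqrt2\,\pi^2\av{(1-k\cos t)^{-3/2}},\\
V(S_\theta)&=2\sqrt2\,\pi^2\sqrt{1-k^2}\,\av{(1-k\cos t)^{-5/2}} .
\end{align*}
Lemma~\ref{lem:kepler}, with $\gamma=1/2$ and $\gamma=3/2$, turns these into \eqref{eq:AV}.
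\eop

\section{Step III: Monotonicity} \label{sec:III}

When we form the isoperimetric ratio from \eqref{eq:AV}, the powers of $1-k^2$ cancel. The constant is $6\sqrt\pi\cdot2\sqrt2\,\pi^2/(4\sqrt2\,\pi^2)^{3/2}=3\cdot2^{-5/4}\pi^{-1/2}=v_*$, so
\begin{equation} \label{eq:iso}
v(S_\theta)=f(\sin2\theta),\qquad f(k):=v_*\,\frac{M_{3/2}(k)}{M_{1/2}(k)^{3/2}} .
\end{equation}

\begin{lemma} \label{lem:mono}
The function $f$ is continuous and strictly increasing on $[0,1]$, with $f(0)=v_*$ and $f(1)=1$.
\end{lemma}
\pf
Both $M_{1/2}$ and $M_{3/2}$ are continuous and positive on $[0,1]$, and equal $1$ at $k=0$. For $0<k<1$, an integration by parts gives
$$
M_\gamma'(k)=\gamma\av{\cos s\,(1+k\cos s)^{\gamma-1}}
=\gamma(\gamma-1)\,k\av{\sin^2 s\,(1+k\cos s)^{\gamma-2}} .
$$
The last mean is positive. Hence $M_{3/2}$ is strictly increasing and $M_{1/2}$ is strictly decreasing, and so $f$ is strictly increasing.

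For $k=1$ we use $1+\cos s=2\cos^2(s/2)$. The means of $|\cos|$ and $|\cos|^3$ are $2/\pi$ and $4/(3\pi)$, so $M_{1/2}(1)=2^{3/2}/\pi$ and $M_{3/2}(1)=2^{7/2}/(3\pi)$. Thus $f(1)=v_*\cdot2^{5/4}\pi^{1/2}/3=1$.
\eop

\gap
\noindent{\bf Proof of Theorem~\ref{thm:main}:}~
Homotheties preserve $v$, so Lemma~\ref{lem:pole} and \eqref{eq:iso} give
$$
\Iso(a)=f\big(\sin(4\arctan a)\big).
$$
The inner function is an increasing bijection from $[0,\sqrt2-1)$ onto $[0,1)$, so (i) follows from Lemma~\ref{lem:mono}.

By Lemma~\ref{lem:pole}, every Clifford torus is homothetic to some $i_{(a,0,0)}(T_{\sqrt2})$ with $a\in[0,\sqrt2-1)$. By (i), its isoperimetric ratio determines $a$. This proves (ii), and together with (i) it proves the first sentence of (iii).

Finally, the Clifford torus with ratio $v_0$ has $W=2\pi^2$. By the Marques--Neves theorem it solves the genus 1 Canham problem. Any other solution also has $W=2\pi^2$, so it is a Clifford torus with ratio $v_0$, and is therefore homothetic to the first.
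\eop

\section{Final Remarks} \label{sec:final}

Formula \eqref{eq:iso} agrees with the closed form of Bostan and Yurkevich. Put $\xi=\tan^2\theta=4a^2/(1-a^2)^2$. Then $1+k\cos s=|1+\sqrt\xi\,e^{\ii s}|^2/(1+\xi)$, and the binomial series together with Parseval's identity gives
$$
M_\gamma(k)=(1+\xi)^{-\gamma}\sum_{n\geq0}\binom{\gamma}{n}^2\xi^n=(1+\xi)^{-\gamma}\,{}_2F_1(-\gamma,-\gamma;1;\xi).
$$
This is the function $w_\gamma(\xi)$ of \cite[Proposition 1]{BY}, and \eqref{eq:iso} becomes \cite[Theorem 2]{BY}. In the variable $k$, its monotonicity simply reflects the convexity of $y^{3/2}$ and the concavity of $y^{1/2}$.

Yu and Chen wondered whether the spherical model of M\"obius geometry could shorten their classification of shapes \cite[Remark 2.7]{YC}. Lemma~\ref{lem:pole} shows that it does for the Clifford torus, and Section~\ref{sec:II} shows that the same model makes the integrals tractable. Our argument bypasses the positivity of their sequence, for which we refer to \cite{MM}. It gives no information on the other two cases of \cite[Conjecture 1.1]{YC}, namely genus $0$, and genus $1$ with $v_0<v_*$, where the minimizers are not Clifford tori.

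\end{document}
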